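\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6in,8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\abar}{\overline{a}}
\newcommand{\bbar}{\overline{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}
\DeclareMathOperator{\Div}{div}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{A short proof of global existence for the Landau-Fermi-Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sampaio's theorem on the existence of global weak solutions to the non-homogeneous Landau-Fermi-Dirac equation with Coulomb potential.
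It rests on an elementary estimate: among three small, non-aligned balls in velocity space, there is always one on which the entropy dissipation controls the total variation of the density.
Together with velocity averaging, this gives strong compactness.

The estimate does not deteriorate near vacuum or near saturation.
The same proof therefore applies to very soft potentials and to initial data that reach the Pauli bound, and it solves the unmodified equation in these cases too.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In kinetic theory, the state of a gas is a density $f(t,x,v)$ of particles with position $x\in\R^N$ and velocity $v\in\R^N$.
For charged particles, the standard evolution law is the equation of Landau \cite{landau}.
If the particles are fermions, a collision can only send them to states that are still free, and one is led to the Landau-Fermi-Dirac (LFD) equation.
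With the quantum parameter scaled to one, its Cauchy problem reads
\begin{equation}\label{eq:lfd}
\begin{cases}
\displaystyle
\partial_t f+v\cdot\nabla_x f
=\Div_v\int a(v-v_*)\Big(f_*(1-f_*)\nabla_v f-f(1-f)\nabla_{v_*}f_*\Big)\,dv_*,\\
f|_{t=0}=f_0,
\end{cases}
\end{equation}
where $f_*=f(t,x,v_*)$ and
\[
a(z)=|z|^{\gamma+2}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]
The value $\gamma=-N$ is the Coulomb potential, and the potentials with $-N<\gamma<-2$ are called very soft.

Smooth solutions of \eqref{eq:lfd} obey the Pauli bound $0\le f\le1$.
They conserve the integrals of $f$ against $1$, $v$, $|v|^2$ and $|x-tv|^2$, and they dissipate the integral of the quantum entropy
\[
s(f)=f\log f+(1-f)\log(1-f).
\]

For the classical Landau equation, the corresponding bounds lead to the compactness theorem of Lions \cite{lions94} and to Villani's renormalized solutions with a defect measure \cite{villani}.
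For fermions, the Pauli bound makes ordinary weak solutions possible.
They were constructed for the Boltzmann-Fermi-Dirac equation by Dolbeault \cite{dolbeault} and Lu \cite{lu}.
The homogeneous LFD equation was solved by Bagland \cite{bagland} for hard potentials, by Alonso, Bagland, Desvillettes and Lods \cite{abdl22} for moderately soft ones, and by Golding, Gualdani and Zamponi \cite{ggz} in the Coulomb case.

The non-homogeneous problem was first treated by Sampaio \cite{sampaio}.
He obtained global weak solutions for the Coulomb potential, assuming $f_0\le1-\delta$.
For very soft potentials, or without this assumption, he solved a modified equation in which collisions are switched off outside a set of points $(t,x)$.
More recently, Golding and Henderson \cite{gh} constructed global smooth solutions for the Coulomb potential on the three-dimensional torus, for rapidly decaying data that stay away from $0$ and $1$ on some ball.
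In both works, the unmodified equation is reached by first proving that $f$ stays away from $1$.

In this paper we show that, for weak solutions, this step can be dropped.
The result is a much shorter proof of Sampaio's theorem, and a more general statement.
We do not smooth the kernel or the initial data, and we use no hypoelliptic regularity theory and no barriers.
Apart from textbook functional analysis, the only external tool is the standard velocity averaging theorem.

\section{Main results}

Throughout, $N\ge3$ and $-N\le\gamma<-2$.
We write $\T=\partial_t+v\cdot\nabla_x$, and the symbols $\nabla$, $\Div$ and $*$ refer to the velocity variable unless otherwise indicated.
The open ball of radius $R$ about the origin is $B_R$.
For functions $f$, $g$ with values in $[0,1]$, capital letters denote
\[
F=f(1-f),\qquad G=g(1-g).
\]
The matrix $a(z)$ is even in $z$, nonnegative, and satisfies $a(z)z=0$.
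Our range of $\gamma$ gives
\begin{equation}\label{eq:kernel}
a,\ \nabla a\in L^1(\R^N)+L^\infty(\R^N),
\qquad
\sqrt a\in L^2_{loc}(\R^N)\cap W^{1,1}_{loc}(\R^N).
\end{equation}
Let $b=\Div a$, taken row by row.
Then \eqref{eq:lfd} becomes $\T f=\Div(\abar\nabla f-\bbar F)$, with $\abar=a*F$ and $\bbar=b*f$.
We use the notion of solution of \cite{sampaio}.

\begin{definition}\label{def:weak}
A function $f\in C([0,\infty);\D'(\R^{2N}))\cap L^\infty((0,\infty);L^1(\R^{2N}))$ with values in $[0,1]$ is a weak solution of \eqref{eq:lfd} if, for all $t>0$ and $\varphi\in\D([0,\infty)\times\R^{2N})$,
\begin{equation}\label{eq:weak}
\iint f(t)\varphi(t)-\iint f_0\varphi(0)
=\int_0^t\!\!\iint\Big(f\,\T\varphi+f\,\abar:\nabla^2\varphi+(f\Div\abar+F\,\bbar)\cdot\nabla\varphi\Big).
\end{equation}
\end{definition}

The entropy dissipation is also understood as in \cite[Remark 1]{sampaio}.
Put $\theta(r)=2\arcsin\sqrt r$.
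To a function $g(v)$ with values in $[0,1]$ we associate a vector-valued distribution $Z(g)$ in the variables $(v,v_*)$, defined by
\begin{equation}\label{eq:Z}
\langle Z(g),\Phi\rangle
=\iint\Big(\sqrt G\,\theta(g_*)\Div_{v_*}-\sqrt{G_*}\,\theta(g)\Div_v\Big)\big(\sqrt{a(v-v_*)}\,\Phi\big)\,dv\,dv_*.
\end{equation}
For $f=f(t,x,v)$, the same formula integrated in $(t,x)$ defines $Z(f)$.
Suppose that $\theta(g)\in H^1(B_R)$, and let $p=\nabla\theta(g)$.
Since $g=\sin^2(\theta(g)/2)$, the chain rule and an integration by parts give
\begin{equation}\label{eq:Zp}
\nabla g=\sqrt G\,p\ \text{ in }B_R,
\qquad
Z(g)=\sqrt{a(v-v_*)}\,\big(\sqrt{G_*}\,p-\sqrt G\,p_*\big)\ \text{ in }B_R\times B_R.
\end{equation}
Thus $|Z(g)|^2$ is the usual dissipation density $GG_*\,\xi\cdot a\,\xi$, with $\xi=\nabla g/G-(\nabla g/G)_*$.
For such $g$ we set
\[
D_R(g)=\iint_{B_R\times B_R}|Z(g)|^2\,dv\,dv_*.
\]

\begin{theorem}\label{thm:main}
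Let $N\ge3$ and $-N\le\gamma<-2$.
Let $f_0\in L^1(\R^{2N};(1+|x|^2+|v|^2)\,dx\,dv)$ satisfy $0\le f_0\le1$.
Then \eqref{eq:lfd} has a weak solution $f$ with the following properties, for a.e.\ $t\ge0$.

1) Pauli bound: $0\le f(t)\le1$.

2) Mass and momentum:
\[
\iint f(t)=\iint f_0,\qquad \iint f(t)\,v=\iint f_0\,v.
\]

3) Energy and moment of inertia:
\[
\iint f(t)|v|^2\le\iint f_0|v|^2,\qquad \iint f(t)|x-tv|^2\le\iint f_0|x|^2.
\]

4) Entropy: $Z(f)$ belongs to $L^2((0,t)\times\R^{3N})$, and
\[
\iint s(f(t))+\frac12\,\|Z(f)\|^2_{L^2((0,t)\times\R^{3N})}\le\iint s(f_0).
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{sampaio} is the case $\gamma=-N$, $f_0\le1-\delta$.
Theorem 2 of \cite{sampaio} follows too, with the largest set it allows, $\mathcal S=\{\int F\,dv>0\text{ or }\int f\,dv=0\}$.
Indeed, outside $\mathcal S$ we have $F=0$, so that $Z(f)$ and the collision terms in \eqref{eq:weak} vanish, and multiplying them by $\one_{\mathcal S}$ changes nothing.

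We have corrected two misprints in these statements.
In \cite{sampaio}, the last integral in 3) is printed with the weight $|x-tv|^2$, although the proof there gives $|x|^2$.
Also, the factor $\frac12$ in 4) is missing there; it appears when the result is restated in \cite{sampaio2}.
For smooth solutions, 3) and 4) as written above are equalities.
\end{remark}

The difficulty is to prove strong compactness when $F$ is small, for then the diffusion $\abar$ is small as well.
Our observation is that this loss is exactly compensated.
Roughly speaking, if $F$ has mass $m$ in some region of velocities, then $\abar$ is of size $m$, and the dissipation controls
\[
m\int\frac{|\nabla f|^2}{F}\,dv\ \ge\ \Big(\int|\nabla f|\,dv\Big)^2.
\]
The right-hand side does not involve $m$.
Because $a$ is degenerate, one ball of velocities is not enough to make this precise.
We take three, and estimate $f$ on the one where $F$ has the least mass.

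This use of the Cauchy-Schwarz inequality is the Modica-Mortola argument from the theory of phase transitions \cite{modica}.
That the dissipation controls a Fisher information is known from Desvillettes \cite{desv15} for the Landau equation, and from \cite{abdl21,desv24} for LFD under a lower bound on $1-f$.
We have not found the three-ball estimate in the literature.
The general plan of combining velocity averaging with regularity in $v$ is that of \cite{lions94,villani,sampaio}.

Section \ref{sec:compact} contains the compactness result.
In Section \ref{sec:approx} we solve a truncated, viscous equation by a fixed point argument, and in Section \ref{sec:proof} we pass to the limit.

\section{Compactness from the entropy dissipation}\label{sec:compact}

In this section $Q$ is a bounded open subset of $\R_t\times\R^N_x$ and $R>0$ is fixed.
Our aim is the following result.

\begin{proposition}\label{prop:compact}
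Let $f_n:Q\times B_R\to[0,1]$ be measurable functions such that
\begin{enumerate}
\item[a.] $\T f_n=\sum_{|\alpha|\le2}\partial_v^\alpha h_n^\alpha$ in $\D'(Q\times B_R)$, with $(h_n^\alpha)_n$ bounded in $L^1(Q\times B_R)$;
\item[b.] $\theta(f_n)\in L^2(Q;H^1(B_R))$ for each $n$, and $M_0:=\sup_n\int_Q D_R(f_n)\,dt\,dx<\infty$.
\end{enumerate}
Then $(f_n)_n$ is relatively compact in $L^1(Q\times B_R)$.
\end{proposition}

The $H^1$ assumption in b.\ is qualitative, with no bound uniform in $n$.
It cannot be omitted: the saturated solutions $\one_E(x-tv,v)$ considered in \cite{sampaio} have $Z=0$ and may oscillate arbitrarily.

\subsection{Velocity averaging: the variables $t$ and $x$}

Averaging lemmas go back to \cite{glps}.
We need the following special case of \cite[Theorem 1.1.8]{bgp}.

\begin{theorem}\label{thm:avg}
Let $(u_n)_n$ be bounded in $L^2_{loc}(Q\times\R^N)$ and satisfy $\T u_n=\sum_{|\alpha|\le2}\partial_v^\alpha h_n^\alpha$, with $(h_n^\alpha)_n$ bounded in $L^1_{loc}(Q\times\R^N)$.
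Then, for every $\psi\in\D(\R^N)$, the averages $\int u_n\psi\,dv$ are relatively compact in $L^1_{loc}(Q)$.
\end{theorem}

We use it in this form: if $(u_n)_n$ is bounded in $L^2(Q\times B_R)$ and satisfies a., then
\begin{equation}\label{eq:avg}
\Big(\int_{B_R}u_n\psi\,dv\Big)_n\ \text{ is relatively compact in }L^1(Q)\text{ for every }\psi\in L^2(B_R).
\end{equation}
To see this, apply Theorem \ref{thm:avg} to $u_n$ times a cutoff in $v$, which treats $\psi\in\D(B_R)$.
The averages are bounded in $L^2(Q)$ by $C\|\psi\|_{L^2}$.
This upgrades $L^1_{loc}(Q)$ to $L^1(Q)$, and gives general $\psi$ by density.

\subsection{Three balls: the variable $v$}

Here functions depend on $v$ alone.

\begin{lemma}\label{lem:three}
Let $v_1,v_2,v_3\in B_R$ be non-collinear.
There are balls $K_i\subset B_R$ centered at $v_i$, and a constant $C$, such that every $g:B_R\to[0,1]$ with $\theta(g)\in H^1(B_R)$ satisfies
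\[
\min_{i=1,2,3}\Big(\int_{K_i}|\nabla g|\,dv\Big)^2\le C\big(1+D_R(g)\big).
\]
\end{lemma}

\begin{proof}
Consider the polynomial kernel $a_0(z)=|z|^2I-z\otimes z$.
For $z\ne0$ it is nonnegative, with null space $\R z$.
Hence $a_0(v_i-v_j)+a_0(v_i-v_k)$ is positive definite whenever $\{i,j,k\}=\{1,2,3\}$.
By continuity, there are $c>0$ and disjoint balls $K_i\Subset B_R$ centered at $v_i$ such that
\begin{equation}\label{eq:geom}
a_0(w_i-w_j)+a_0(w_i-w_k)\ge cI
\qquad\text{for all }w_1\in K_1,\ w_2\in K_2,\ w_3\in K_3.
\end{equation}
Fix $\zeta\in\D(B_R)$ with $0\le\zeta\le1$ and $\zeta=1$ on the three balls.

We first expand the dissipation, as is customary for the Landau equation (see for instance \cite{ji}).
Write $a_0=a_0(v-v_*)$ and $p=\nabla\theta(g)$.
On $B_R\times B_R$ we have $a_0\le(2R)^{-\gamma}a$.
So \eqref{eq:Zp} and the symmetry $v\leftrightarrow v_*$ give
\[
\tfrac12(2R)^{-\gamma}D_R(g)\ge
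\iint\zeta\zeta_*\,G_*\;p\cdot a_0\,p-\iint\zeta\zeta_*\,\nabla g\cdot a_0(\nabla g)_*.
\]
The last integral equals $\sum_{i,j}\iint gg_*\,\partial_{v_i}\partial_{v_{*j}}\big(\zeta\zeta_*(a_0)_{ij}\big)$, which is bounded because $0\le g\le1$.
Therefore
\begin{equation}\label{eq:fisher}
\iint\zeta\zeta_*\,G_*\;p\cdot a_0\,p\le C\big(1+D_R(g)\big).
\end{equation}

Now let $m_i=\int_{K_i}G$, and number the balls so that $m_1$ is the smallest of the three.
We claim that
\begin{equation}\label{eq:ellip}
\int\zeta_*G_*\,a_0(v-v_*)\,dv_*\ge c\,m_1I\qquad\text{for }v\in K_1.
\end{equation}
This is clear if $m_1=0$.
Otherwise, take $i=1$ and $w_1=v$ in \eqref{eq:geom}, average in $w_2\in K_2$ and $w_3\in K_3$ against the probability densities $G/m_2$ and $G/m_3$, and use $m_2,m_3\ge m_1$.

Since $\nabla g=\sqrt G\,p$, the Cauchy-Schwarz inequality and \eqref{eq:ellip} yield
\[
\Big(\int_{K_1}|\nabla g|\Big)^2\le m_1\int_{K_1}|p|^2\le\frac1c\iint\zeta\zeta_*\,G_*\;p\cdot a_0\,p,
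\]
and we conclude by \eqref{eq:fisher}.
\end{proof}

We have no control over which ball is the good one.
This does not matter, because the three centers are ours to choose.

\begin{lemma}\label{lem:homog}
Let $g_n:B_R\to[0,1]$ satisfy $\theta(g_n)\in H^1(B_R)$ and $\sup_nD_R(g_n)<\infty$.
If $g_n\rightharpoonup g$ weakly in $L^2(B_R)$, then $g_n\to g$ in $L^1(B_R)$.
\end{lemma}

\begin{proof}
Suppose not.
Then, along a subsequence, $|g_n-g|$ converges weakly in $L^2(B_R)$ to some nonzero $w\ge0$.
The support of $w\,dv$ in $B_R$ has positive Lebesgue measure, so it contains three non-collinear points.
Let $K_1,K_2,K_3$ be the balls given by Lemma \ref{lem:three}; then $\int_{K_i}w>0$ for each $i$.
By that lemma, a further subsequence is bounded in $W^{1,1}(K_i)$ for one fixed $i$.
By Rellich's theorem it converges to $g$ in $L^1(K_i)$.
Thus $\int_{K_i}w=0$, a contradiction.
\end{proof}

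\subsection{Compactness in all variables}

We now apply Lemma \ref{lem:homog} at each point $(t,x)$, in the spirit of the compactness in measure of \cite{rs}.

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Extract a subsequence with $f_n\rightharpoonup f$ in $L^2(Q\times B_R)$.
By \eqref{eq:avg} and a diagonal argument, we may assume that $\int f_n\psi\,dv\to\int f\psi\,dv$ a.e.\ in $Q$, for all $\psi$ in a countable dense subset of $L^2(B_R)$.
As $0\le f_n\le1$, this means that
\[
f_n(t,x,\cdot)\rightharpoonup f(t,x,\cdot)\quad\text{in }L^2(B_R),\text{ for a.e. }(t,x)\in Q.
\]
Let $e_n(t,x)=\int_{B_R}|f_n-f|\,dv\le|B_R|$, and fix $M>0$.
At a.e.\ $(t,x)$, apply Lemma \ref{lem:homog} along those indices $n$ for which $D_R(f_n(t,x,\cdot))\le M$, if there are infinitely many.
This shows that $e_n\one_{\{D_R(f_n)\le M\}}\to0$ a.e.\ in $Q$.
By dominated convergence and Chebyshev's inequality,
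\[
\limsup_{n\to\infty}\int_Qe_n\le|B_R|\,\sup_n\big|\{D_R(f_n)>M\}\big|\le\frac{|B_R|\,M_0}{M}.
\]
Letting $M\to\infty$ finishes the proof.
\end{proof}

\section{Cauchy theory for a truncated equation}\label{sec:approx}

We restrict the velocities to a ball and add a viscosity.
Fix $\chi_1\in\D(B_2)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $B_1$.
Given an integer $n\ge1$, set
\[
R=2n,\qquad \chi(v)=\chi_n(v)=\chi_1(v/n),\qquad f_0^n=f_0\one_{B_R\times B_R},\qquad\Omega=\R^N_x\times B_R,
\]
\[
\Sigma=\{(t,x,v)\in(0,R)\times\Omega:\ |x|<R(1+t)\},\qquad \V=L^2\big((0,R)\times\R^N_x;H^1(B_R)\big).
\]
Let $H\in L^2((0,R)\times\Omega)$ be a vector field and $u_0\in L^2(\Omega)$.
We say that $u\in\V$ \emph{solves} $\T u=\Div H$ with datum $u_0$ if
\begin{equation}\label{eq:noflux}
\int_0^R\!\!\int_\Omega\big(H\cdot\nabla\varphi-u\,\T\varphi\big)=\int_\Omega u_0\,\varphi(0)
\qquad\text{for all }\varphi\in\D([0,R)\times\R^{2N}).
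\end{equation}
The test functions need not vanish at $|v|=R$, so this includes a no-flux boundary condition.

For $g$ with values in $[0,1]$, define
\[
\abar^g=\chi\;a*(\chi G),\qquad\bbar^g=\chi\,\big(b*(\chi g)-a*(g\nabla\chi)\big).
\]
By \eqref{eq:kernel}, these coefficients are bounded by a constant depending on $R$ but not on $g$.
The matrix $\abar^g$ is symmetric and nonnegative, and $\bbar^g=\chi\;a*(\chi\nabla g)$ when $g\in\V$.
The truncated problem is
\begin{equation}\label{eq:approx}
\T f=\Div\big((\abar^f+\eps I)\nabla f-\bbar^fF\big),\qquad f|_{t=0}=f_0^n.
\end{equation}

\begin{proposition}\label{prop:approx}
For each $n$ there are $\eps\in(0,1/n]$ and a solution $f\in\V\cap C([0,R];L^2(\Omega))$ of \eqref{eq:approx} such that $0\le f\le1$, $\theta(f)\in\V$ and, for all $t\in[0,R]$,
\begin{gather}
\Big|\int_\Omega f(t)\varphi(t)-\int_\Omega f_0^n\varphi(0)\Big|\le\frac1n
\qquad\text{for }\varphi=1,\ v_i,\ |v|^2,\ |x-tv|^2,\label{eq:moments}\\
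\int_\Omega s(f(t))+\frac12\int_0^t\!\!\int_{\R^N}D_n(f)\,dx\,d\tau\le\int_\Omega s(f_0^n).\label{eq:entropy}
\end{gather}
\end{proposition}

We will use Schauder's fixed point theorem, as is also done for a viscous LFD equation in \cite{gh}.
The linear theory we need is classical (compare Degond \cite{degond}), and we include the proof.

\begin{lemma}\label{lem:linear}
(i) If $u\in\V$ solves $\T u=\Div H$ with datum $u_0$, then $u\in C([0,R];L^2(\Omega))$ and $u(0)=u_0$.
For $\beta\in C^2(\R)$ with $\beta''$ bounded, $\varphi\in\D(\R^{1+2N})$ and $t\in[0,R]$,
\begin{equation}\label{eq:chain}
\Big[\int_\Omega\beta(u)\varphi\Big]_0^t=\int_0^t\!\!\int_\Omega\Big(\beta(u)\,\T\varphi-H\cdot\nabla\big(\beta'(u)\varphi\big)\Big).
\end{equation}
If $\beta(r)=r^2$, it is enough that $\varphi$ be smooth and bounded, with bounded first derivatives.

(ii) Let $A\ge\eps I$ be a bounded measurable symmetric matrix field, and let $J$ be an $L^2$ vector field vanishing outside $\Sigma$.
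Then $\T u=\Div(A\nabla u-J)$ has a unique solution $u\in\V$ with datum $f_0^n$.
It vanishes outside $\Sigma$, and $\|u\|_\V\le C_{R,\eps}(\|f_0^n\|_{L^2}+\|J\|_{L^2})$.
\end{lemma}

\begin{proof}
(i) Let $u^\sigma$ be a mollification of $u$ in $x$.
It solves the problem with $H$ and $u_0$ mollified in the same way.
As $v$ is bounded, $v\cdot\nabla_xu^\sigma\in L^2$.
Hence $u^\sigma\in L^2(0,R;V)\cap H^1(0,R;V')$, where $V=L^2(\R^N_x;H^1(B_R))$.
This space embeds in $C([0,R];L^2(\Omega))$ and contains $C^1([0,R];V)$ as a dense subspace \cite[Chapter 1]{lm}.
The ordinary chain rule therefore gives (i) for $u^\sigma$, the last assertion following by a cutoff in $x$.
Taking $\beta(r)=r^2$ and $\varphi=1$ for the differences $u^\sigma-u^{\sigma'}$, we see that $u^\sigma$ converges in $C([0,R];L^2(\Omega))$ as $\sigma\to0$.
It also converges in $\V$, so \eqref{eq:chain} passes to the limit.

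(ii) We recall the theorem of J.-L.~Lions \cite[Chapter III]{jll}.
Let $\mathcal W$ be a pre-Hilbert space continuously embedded in a Hilbert space $\V$.
Let $E$ be a bilinear form on $\V\times\mathcal W$, continuous in its first argument, with $E(\varphi,\varphi)\ge c\|\varphi\|^2_{\mathcal W}$ for some $c>0$.
Then every continuous linear form on $\mathcal W$ equals $E(u,\cdot)$ for some $u\in\V$.

Take for $\mathcal W$ the test functions of \eqref{eq:noflux}, restricted to $|v|<R$, with $\|\varphi\|_{\mathcal W}^2=\|\varphi\|_\V^2+\|\varphi(0)\|^2_{L^2(\Omega)}$, and let
\[
E(u,\varphi)=\int_0^R\!\!\int_\Omega\big(e^{-t}A\nabla u\cdot\nabla\varphi-u\,\T(e^{-t}\varphi)\big).
\]
Then
\[
E(\varphi,\varphi)=\frac12\int_\Omega\varphi(0)^2+\int_0^R\!\!\int_\Omega e^{-t}\Big(\frac12\varphi^2+A\nabla\varphi\cdot\nabla\varphi\Big),
\]
so the theorem applies.
The linear form $\int_\Omega f_0^n\varphi(0)+\int_0^R\!\int_\Omega e^{-t}J\cdot\nabla\varphi$ yields a solution.
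The bound and uniqueness follow from \eqref{eq:chain} with $\beta(r)=r^2$ and $\varphi=1$.

Finally, take $\beta(r)=r^2$ and $\varphi=\psi(|x|-R(1+t))$.
Here $\psi$ is smooth and nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and constant on $[1,\infty)$.
Then $\T\varphi\le0$, $\nabla\varphi=0$, $\varphi J=0$ and $\varphi(0)f_0^n=0$.
Thus \eqref{eq:chain} gives $\int_\Omega u(t)^2\varphi(t)\le0$, and $u$ vanishes outside $\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
The viscosity $\eps>0$ is arbitrary until the last step.

\proofpart{1}{The fixed point}
Let $\mathcal K=\{g\in L^1(\Sigma):0\le g\le1\}$, its elements being extended by zero.
For $g\in\mathcal K$, let $u[g]$ be given by Lemma \ref{lem:linear} with $A=\abar^g+\eps I$ and $J=\bbar^gG$.
The functions $u[g]$ vanish outside the bounded set $\Sigma$ and are bounded in $\V$, and their fluxes $A\nabla u[g]-J$ are bounded in $L^2$.

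Let $P_k$ be the projection onto the first $k$ vectors of an orthonormal basis of $L^2(B_R)$.
By \eqref{eq:avg}, the set $\{P_ku[g]:g\in\mathcal K\}$ is relatively compact in $L^1$.
By Rellich's theorem, the norm of $I-P_k:H^1(B_R)\to L^2(B_R)$ tends to zero.
Hence $\{u[g]:g\in\mathcal K\}$ is relatively compact in $L^1(\Sigma)$.

If $g_k\to g$ in $\mathcal K$, the corresponding $A$ and $J$ converge in $L^1(\Sigma)$ by Young's inequality, and in $L^2(\Sigma)$ because they are bounded.
Any weak limit of $u[g_k]$ in $\V$ then solves the problem associated with $g$.
By uniqueness and compactness, $u[g_k]\to u[g]$ in $L^1(\Sigma)$.

Schauder's theorem now gives a fixed point $g\in\mathcal K$ of the map $g\mapsto\min(u[g]^+,1)$.
Put $f=u[g]$.
Since $f$ and its flux vanish outside $\Sigma$, we may use any smooth $\varphi$ in \eqref{eq:chain} whenever $\beta(0)=0$.

Choose $\beta$ convex and $C^2$, with $\beta''$ bounded, vanishing exactly on $[0,1]$.
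Where $f\notin[0,1]$ we have $G=0$, so $\beta''(f)J=0$ everywhere.
Thus \eqref{eq:chain} with $\varphi=1$ gives $\int_\Omega\beta(f(t))\le0$.
Hence $0\le f\le1$, so $f=g$, and $f$ solves \eqref{eq:approx}.

\proofpart{2}{The entropy}
For $\lambda>0$ and $r\in[0,1]$, let
\[
\ell_\lambda(r)=\frac{r+\lambda}{1+2\lambda},\qquad s_\lambda=s\circ\ell_\lambda-s(\ell_\lambda(0)),\qquad\theta_\lambda=\theta\circ\ell_\lambda.
\]
These functions are smooth on $[0,1]$, and $s_\lambda\to s$, $\theta_\lambda\to\theta$ uniformly as $\lambda\to0$.
Moreover,
\[
s_\lambda''(r)=\theta_\lambda'(r)^2=\frac1{r(1-r)+\lambda+\lambda^2}.
\]
With $p_\lambda=\nabla\theta_\lambda(f)$, formula \eqref{eq:chain} for $\beta=s_\lambda$ and $\varphi=1$ reads
\[
\Big[\int_\Omega s_\lambda(f)\Big]_0^t+\int_0^t\!\!\int_\Omega p_\lambda\cdot(\abar^f+\eps I)\,p_\lambda
=\int_0^t\!\!\int_\Omega\frac{F}{F+\lambda+\lambda^2}\,\bbar^f\cdot\nabla f.
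\]
The bracket and the right-hand side are bounded uniformly in $\lambda$, so $p_\lambda$ is bounded in $L^2$.
It follows that $\theta(f)\in\V$ and $p_\lambda\rightharpoonup p=\nabla\theta(f)$.
As $\nabla f=\sqrt F\,p$ vanishes where $F=0$, the right-hand side tends to $\int_0^t\!\int_\Omega\bbar^f\cdot\nabla f$.

By \eqref{eq:Zp} and the symmetry $v\leftrightarrow v_*$,
\[
\int\big(p\cdot\abar^fp-\bbar^f\cdot\nabla f\big)\,dv
=\iint\chi\chi_*\big(F_*\,p\cdot a\,p-\sqrt{FF_*}\;p\cdot a\,p_*\big)
=\frac12\iint\chi\chi_*|Z(f)|^2.
\]
This is at least $\frac12D_n(f)$.
Letting $\lambda\to0$ and using weak lower semicontinuity, we obtain
\begin{equation}\label{eq:entropy-eps}
\int_\Omega s(f(t))+\eps\int_0^t\!\!\int_\Omega|p|^2+\frac12\int_0^t\!\!\int_{\R^N}D_n(f)\le\int_\Omega s(f_0^n),
\end{equation}
which contains \eqref{eq:entropy}.

\proofpart{3}{The moments}
Let $\varphi$ be one of the functions in \eqref{eq:moments}.
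Then $\T\varphi=0$, and $\nabla\varphi-(\nabla\varphi)_*$ is a multiple of $v-v_*$.
Since $a(z)z=0$,
\[
\int\big(\abar^f\nabla f-\bbar^fF\big)\cdot\nabla\varphi\,dv
=\frac12\iint\chi\chi_*\big(F_*\nabla f-F(\nabla f)_*\big)\cdot a\,\big(\nabla\varphi-(\nabla\varphi)_*\big)=0.
\]
So \eqref{eq:chain} with $\beta(r)=r$ gives $\big[\int_\Omega f\varphi\big]_0^t=-\eps\int_0^t\!\int_\Omega\nabla f\cdot\nabla\varphi$.

Now $|\nabla f|\le|p|$, $-\log2\le s\le0$, and $f$ vanishes outside $\Sigma$.
Hence \eqref{eq:entropy-eps} gives $\eps\|\nabla f\|^2_{L^2}\le C_R$, with $C_R$ independent of $\eps$.
By the Cauchy-Schwarz inequality on $\Sigma$, the left-hand side of \eqref{eq:moments} is at most $C_R'\sqrt\eps$.
It remains to choose $\eps\le1/n$ small enough.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $f_n$ and $\eps_n$ be given by Proposition \ref{prop:approx}, with $f_n$ extended by zero to $[0,\infty)\times\R^{2N}$.
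We set $\omega=|v|+|x-tv|$.

\proofpart{1}{Uniform bounds and compactness}
By \eqref{eq:moments},
\begin{equation}\label{eq:unif}
\sup_{n,t}\iint f_n(t)\,(1+\omega^2)<\infty.
\end{equation}
The maximum of $-s(r)-r\omega$ over $r\in[0,1]$ is $\log(1+e^{-\omega})$, so
\begin{equation}\label{eq:sbound}
0\le-s(r)\le r\omega+e^{-\omega}.
\end{equation}
Thus $\iint s(f_n(t))$ is bounded, and \eqref{eq:entropy} gives $\sup_n\int_0^{2n}\!\int D_n(f_n)\,dx\,dt<\infty$.

Let $\varphi\in\D([0,\infty)\times\R^{2N})$ be supported in $|v|<n$, where $\chi_n=1$, and let $t\le2n$.
Formula \eqref{eq:chain} with $\beta(r)=r$ and an integration by parts give
\begin{multline}\label{eq:weakn}
\iint f_n(t)\varphi(t)-\iint f_0^n\varphi(0)\\
=\int_0^t\!\!\iint\Big(f_n\T\varphi+f_n(\abar_n+\eps_nI):\nabla^2\varphi+(f_n\Div\abar_n+F_n\bbar_n)\cdot\nabla\varphi\Big),
\end{multline}
where
\[
\abar_n=a*(\chi_nF_n),\qquad\Div\abar_n=b*(\chi_nF_n),\qquad\bbar_n=b*(\chi_nf_n)-a*(f_n\nabla\chi_n).
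\]
By \eqref{eq:kernel}, for all $m$ and all $h=h(v)$,
\begin{equation}\label{eq:conv}
\|a*h\|_{L^1(B_m)}+\|b*h\|_{L^1(B_m)}\le C_m\|h\|_{L^1(\R^N)}.
\end{equation}
Together with \eqref{eq:unif}, this bounds the three coefficients in $L^1((0,m)\times\R^N_x\times B_m)$.

For every $m$, the sequence $(f_n)_{n\ge m}$ therefore satisfies the hypotheses of Proposition \ref{prop:compact}, with $Q=(0,m)\times B_m$ and $R=m$.
A diagonal subsequence converges a.e.\ to a function $f$ with values in $[0,1]$.
For a.e.\ $t$ we then have $f_n(t)\to f(t)$ a.e.
Dominated convergence on bounded sets, and \eqref{eq:unif} for the tails, give
\begin{equation}\label{eq:strong}
\iint|f_n(t)-f(t)|\,(1+\omega)\to0\qquad\text{for a.e. }t.
\end{equation}
By \eqref{eq:unif} again, $f\in L^\infty((0,\infty);L^1(\R^{2N}))$ and $f_n\to f$ in $L^1((0,T)\times\R^{2N})$ for every $T$.

\proofpart{2}{The equation}
In $L^1((0,T)\times\R^{2N})$ we have $\chi_nF_n\to F$, $\chi_nf_n\to f$ and $f_n\nabla\chi_n\to0$.
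By \eqref{eq:conv}, the coefficients $\abar_n$, $\Div\abar_n$, $\bbar_n$ converge to $\abar$, $\Div\abar$, $\bbar$ in $L^1_{loc}([0,\infty)\times\R^{2N})$.
The factors $f_n$ and $F_n$ are bounded and converge a.e.
So, for every $t$, the right-hand side of \eqref{eq:weakn} tends to that of \eqref{eq:weak}.

Since $f_0^n\to f_0$ in $L^1$, it follows that $f_n(t)$ converges in $\D'(\R^{2N})$ for every $t\ge0$.
The limit takes values in $[0,1]$ and equals $f(t)$ for a.e.\ $t$, and we take it as the definition of $f(t)$.
Then \eqref{eq:weak} holds for all $t$, and it implies $f\in C([0,\infty);\D'(\R^{2N}))$.
Hence $f$ is a weak solution, and 1) holds.

\proofpart{3}{The conservation laws and the entropy inequality}
Fix a time $t$ at which $f_n(t)\to f(t)$ a.e.\ and \eqref{eq:strong} holds.
Letting $n\to\infty$ in \eqref{eq:moments}, we get 2) from \eqref{eq:strong} and 3) from Fatou's lemma.

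By \eqref{eq:sbound}, the function $|s(f_n(t))|$ is bounded by $f_n(t)\omega+e^{-\omega}$, which converges in $L^1(\R^{2N})$.
The generalized dominated convergence theorem gives $\iint s(f_n(t))\to\iint s(f(t))$.
Also $\iint s(f_0^n)\to\iint s(f_0)$, by monotone convergence.

Let $\Phi\in\D((0,t)\times\R^{3N};\R^N)$.
For $n$ large, \eqref{eq:entropy} yields
\[
\frac12\langle Z(f_n),\Phi\rangle^2\le\|\Phi\|_{L^2}^2\Big(\iint s(f_0^n)-\iint s(f_n(t))\Big).
\]
In the definition \eqref{eq:Z}, the factors involving $f_n$ are bounded and converge a.e., while $\sqrt a\in W^{1,1}_{loc}$.
Hence $\langle Z(f_n),\Phi\rangle\to\langle Z(f),\Phi\rangle$, and
\[
\frac12\langle Z(f),\Phi\rangle^2\le\|\Phi\|_{L^2}^2\Big(\iint s(f_0)-\iint s(f(t))\Big).
\]
As $\Phi$ is arbitrary, $Z(f)$ belongs to $L^2((0,t)\times\R^{3N})$ and satisfies 4).
\qed

\end{document}
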